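# A short proof of the one-sided regular neighborhood theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-sided regular neighborhood theorem of Meeks and Tinaglia gives a collar of uniform width, and hence local area bounds, for hypersurfaces of positive constant mean curvature and bounded second fundamental form. We prove it by one minimization over pairs of normal geodesics with a common endpoint. The proof uses no local graphs, elliptic theory, covering spaces or lower bound on the injectivity radius. It needs only a lower bound on the mean curvature, and in that generality it gives the optimal width.

## 1. Introduction

Throughout, $(N,g)$ is a complete connected Riemannian manifold of dimension $n\ge2$, $W$ is an $n$-manifold with boundary $M$, and $F\colon W\to N$ is a proper immersion. We give $W$ the pulled-back metric. Let $\nu$ be the inward unit normal of $M$, let $A=-\nabla\nu$ be its shape operator, and let $H=\operatorname{tr}A/(n-1)$. Thus the boundary of a Euclidean unit ball has $H=1$. Put
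$$
\rho=d_W(\,\cdot\,,M),\qquad E(x,t)=\exp_{F(x)}\big(t\,dF(\nu(x))\big)\quad(x\in M,\ t\in\mathbb R).
$$

A *strongly Alexandrov embedded* hypersurface in the sense of [MT] is of the form $F|_M$, where $H\ge0$ and $F$ is injective on $\operatorname{int}W$. Its sheets may touch one another from outside $W$.

**Theorem A** (Meeks–Tinaglia [MT, Theorem 3.5]). *Suppose $|\sec_N|\le S_0$. Let $M$ be strongly Alexandrov embedded, with constant mean curvature $H_0>0$ and $|A|\le A_0$. There are $\tau\in(0,\pi/S_0)$ and $C>0$, depending only on $A_0,H_0,S_0$, such that:*

1. *$M$ has a regular neighborhood of width $\tau$ on its mean convex side. That is, $E$ embeds $M\times(0,\tau)$ in $N\setminus F(M)$, and it embeds $M\times[0,\tau)$ in $N$ if $M$ is embedded.*
2. *The $(n-1)$-volume of $M$ in any ball of radius $1$ in $N$ is less than $C$.*

### Previous work

Meeks and Rosenberg [MR] obtained uniform regular neighborhoods for surfaces in $\mathbb R^3$.

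When $M$ is compact, collar estimates go back to Blaschke's rolling theorem. Howard [H] showed that if $\operatorname{Ric}\ge0$ and $H>0$, the collar extends to the focal distance. Knox [K, Section 4] bounds its width from below for compact manifolds with bounded curvatures and uniformly mean convex boundary. The compact case rests on the fact that the distance from $M$ to its cut locus is attained. This can fail in Theorem A.

The only earlier proof of Theorem A that I know is the one in [MT], which is also the source cited in the survey [MPT, Theorem 2.18]. It has three stages.

- Assuming a lower bound on the injectivity radius of $N$, write $M$ locally as a union of graphs of uniform size.
- Appeal to the maximum principle for quasilinear elliptic equations to keep oppositely oriented graphs a definite distance apart.
- Remove the injectivity radius assumption by passing to the universal cover, and descend by an argument with deck transformations.

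In the arXiv version of [MT], the last stage uses the assertion that an upper curvature bound gives a lower bound on the injectivity radius of a complete simply connected manifold. That assertion is false, even with a two-sided curvature bound. The Berger spheres with Hopf fibers of length $2\pi\delta$, $0<\delta\le1$, have curvature in $(0,4]$ and injectivity radius at most $\pi\delta$. So that route needs a further argument when $N$ is collapsed.

### What is new

We replace all three stages by one minimization, which proves the following stronger statement.

**Theorem B.** *Let $k>0$ and $0<\tau<\pi/(2k)$. Suppose that $|\sec_N|\le k^2$ and that, on $M$,*
$$
A\le (k\cot k\tau)\,I,\qquad H\ge k\tanh k\tau. \tag{1}
$$
*Then the normal exponential map of $M$ in $W$ is a diffeomorphism from $M\times[0,\tau)$ onto $\{\rho<\tau\}$. If moreover $F$ is injective on $\operatorname{int}W$, then for all $p\in N$ and $R>0$,*
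$$
\operatorname{Vol}_{n-1}\big(M\cap F^{-1}(B(p,R))\big)\le\frac n\tau\operatorname{Vol}_n B(p,R+\tau). \tag{2}
$$

The mean curvature need not be constant, and the width $\tau$ is optimal (Section 5). I have not found this statement for noncompact $M$ in the literature.

The idea is to push $M$ inward, with a small delay that grows at infinity. Because of the delay, if the moving hypersurface ever meets itself, there is a first contact. But two strictly mean convex sheets cannot touch from their mean convex sides.

The delay is Omori's penalization [O], made smooth by Calabi's trick [C]. The remaining inputs are textbook comparison geometry [E, P]. The new step is to apply the penalization to pairs of normal geodesics. All local analysis then takes place at one point, so no chart of uniform size is needed.

## 2. Three standard facts

Assume the hypotheses of Theorem B.

### 2.1. Parallel hypersurfaces

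Fix $x\in M$. Let $J(t)$ be the Jacobian of $E$ at $(x,t)$, so $J(0)=1$. As long as $J>0$, the shape operator $A_t$ of the parallel hypersurface $E(\cdot,t)$ at $x$ satisfies
$$
A_t'=A_t^2+R(\cdot,\partial_t)\partial_t,\qquad(\log J)'=-\operatorname{tr}A_t;
$$
see [E]. Hence its largest eigenvalue $\lambda_t$, which is locally Lipschitz, and its mean curvature $H_t$ satisfy
$$
\lambda_t'\le\lambda_t^2+k^2\ \text{ a.e.},\qquad H_t'\ge H_t^2-k^2.
$$
By (1) and comparison with the corresponding differential equations,
$$
\lambda_t\le k\cot k(\tau-t),\qquad H_t\ge k\tanh k(\tau-t),\qquad J(t)\ge(1-t/\tau)^{n-1}. \tag{3}
$$
The third inequality follows from the first, since $k\cot k(\tau-t)\le1/(\tau-t)$. It shows that $J$ has no zero before time $\tau$. So (3) holds on $[0,\tau)$, and $E$ is a local diffeomorphism at every point of $M\times[0,\tau)$.

### 2.2. The penalty

**Lemma 1.** *There are a proper $1$-Lipschitz function $b\colon W\to[1,\infty)$ and a constant $L>0$ with the following property. Near each $z\in\operatorname{int}W$ there is a smooth function $\beta\ge b$ such that, at $z$,*
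$$
\beta=b,\qquad|\nabla\beta|\le1,\qquad\nabla^2\beta\le Lg.
$$

*Proof.* It suffices to construct $b$ on $N$ and compose with $F$. Fix $o\in N$ and put $b=\sqrt{1+d(o,\cdot)^2}$. This is smooth near a small closed ball $\overline B(o,\delta)$, and for $z$ in that ball we take $\beta=b$.

For any other $z$, let $m$ be the midpoint of a shortest geodesic from $o$ to $z$. The function $s=d(o,m)+d(m,\cdot)$ is smooth near $z$, and $s\ge d(o,\cdot)$ with equality at $z$. Since $\sec_N\ge-k^2$, Hessian comparison gives $\nabla^2s\le k\coth(k\delta/2)\,g$ at $z$. Take $\beta=\sqrt{1+s^2}$. Its first two derivatives with respect to $s$ lie in $[0,1]$, which gives the bounds. $\square$

The constant $L$ may depend on $N$ and $o$. It will not affect the width.

### 2.3. Lowering two functions at once

**Lemma 2.** *Let $U_1,U_2$ be smooth near an interior point $z$. Suppose that, at $z$, each $\nabla U_i$ is nonzero and $\nabla^2U_i$ has negative trace on $(\nabla U_i)^\perp$. Then there are points $w$ arbitrarily close to $z$ with $U_1(w)<U_1(z)$ and $U_2(w)<U_2(z)$.*

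*Proof.* Multiply the $U_i$ by positive constants so that $e_i=\nabla U_i(z)$ are unit vectors. If $e_1\ne-e_2$, both functions have negative derivative in the direction $-(e_1+e_2)$.

If $e_1=-e_2$, add the two traces. This gives a vector $X\perp e_1$ for which the numbers $q_i=\nabla^2U_i(X,X)$ have negative sum. Along the curve
$$
s\longmapsto\exp_z\big(sX+\tfrac14(q_2-q_1)s^2e_1\big),
$$
both functions have first derivative $0$ and second derivative $(q_1+q_2)/2<0$ at $s=0$. $\square$

## 3. Proof of Theorem B

A *segment* is a path $\gamma\colon[0,\ell]\to W$, with $0\le\ell<\tau$, such that $\gamma(0)=x\in M$ and $F(\gamma(t))=E(x,t)$. Thus it is a unit speed geodesic normal to $M$, and it is determined by $(x,\ell)$. We allow it to meet $M$ again.

Since $F$ is proper, closed bounded subsets of $W$ are compact. So every $z$ with $\rho(z)<\tau$ is reached by a shortest path from $M$. By the first variation formula, that path is a segment.

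A *collision* is a pair of distinct segments with the same endpoint $z$. If their lengths are $\ell_1,\ell_2$, its *cost* is
$$
\max(\ell_1,\ell_2)+\varepsilon b(z),
$$
where $\varepsilon$ is chosen below. We claim that **there are no collisions**.

Suppose there is one. Fix $r<\tau$ larger than both its lengths, and put
$$
a=k\cot k(\tau-r)>0,\qquad h=k\tanh k(\tau-r)>0.
$$
Choose $\varepsilon\in(0,\frac12)$ so small that this collision costs less than $r$ and
$$
4a\varepsilon^2+(n-1)L\varepsilon<(n-1)h. \tag{4}
$$

**Step 1. There is a cheapest collision.** Collisions of cost less than $r$ have lengths less than $r$ and end in the compact set $\{b\le r/\varepsilon\}$. By Arzelà–Ascoli, a minimizing sequence subconverges to a pair of segments $\gamma_1,\gamma_2$, with data $(x_i,\ell_i)$ and a common endpoint $z$. These segments are distinct, because $E$ is injective near each point of $M\times[0,r]$. So they form a collision of least cost.

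**Step 2. Both of its segments are shortest paths from $M$.** Suppose $\rho(z)<\ell_i$. By continuity, $\rho(\gamma_i(t))<t$ for some $t<\ell_i$. Then $\gamma_i|_{[0,t]}$ and a shortest segment to $\gamma_i(t)$ form a collision of cost
$$
t+\varepsilon b(\gamma_i(t))\le t+\varepsilon(\ell_i-t)+\varepsilon b(z)<\ell_i+\varepsilon b(z),
$$
contradicting minimality.

Hence $\ell_1=\ell_2=\rho(z)=:\ell<r$. Since the segments are distinct, $x_1\ne x_2$, and so $\ell>0$. Being a shortest path from $M$, each $\gamma_i$ lies in $\operatorname{int}W$ after time $0$.

**Step 3. There is a cheaper collision nearby.** Each $\gamma_i$ leaves $M$ transversally and then stays in the interior. So segments with data $(x,t)$ exist for all $(x,t)$ near $(x_i,\ell)$. By §2.1, their endpoint map is a local diffeomorphism. Invert it on disjoint neighborhoods of $(x_1,\ell)$ and $(x_2,\ell)$. Then every $w$ near $z$ is the endpoint of a collision whose lengths $u_1(w),u_2(w)$ are smooth in $w$, with $u_i(z)=\ell$.

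The level sets of $u_i$ are parallel hypersurfaces of $M$. By the Gauss lemma and (3), at $z$ we have
$$
|\nabla u_i|=1,\qquad\nabla^2u_i(\nabla u_i,\cdot)=0,\qquad\nabla^2u_i\ge-ag,\qquad\Delta u_i\le-(n-1)h.
$$
Take $\beta$ from Lemma 1 and put $U_i=u_i+\varepsilon\beta$. At $z$ we have $|\nabla U_i|\ge\frac12$, and the unit vector $e_i=\nabla U_i/|\nabla U_i|$ satisfies
$$
\nabla^2u_i(e_i,e_i)=\frac{\varepsilon^2\,\nabla^2u_i(\nabla\beta,\nabla\beta)}{|\nabla U_i|^2}\ge-4a\varepsilon^2.
$$
Therefore, by (4),
$$
\begin{aligned}
\operatorname{tr}_{e_i^\perp}\nabla^2U_i
&=\Delta u_i-\nabla^2u_i(e_i,e_i)+\varepsilon\operatorname{tr}_{e_i^\perp}\nabla^2\beta\\
&\le-(n-1)h+4a\varepsilon^2+(n-1)L\varepsilon<0.
\end{aligned}
$$
Lemma 2 gives a point $w$ near $z$ such that, for $i=1,2$,
$$
u_i(w)+\varepsilon b(w)\le U_i(w)<U_i(z)=\ell+\varepsilon b(z).
$$
The collision at $w$ costs less than the cheapest one. This contradiction proves the claim.

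**The collar.** By the claim, every segment is the only segment with its endpoint, so it is a shortest path from $M$. Hence a normal geodesic cannot return to $M$ before time $\tau$. Since $W$ is complete, the geodesic exists on all of $[0,\tau)$.

The normal exponential map $M\times[0,\tau)\to\{\rho<\tau\}$ is therefore defined and bijective. Its composition with $F$ is $E$, so it is a diffeomorphism by §2.1.

**The volume bound.** If $F$ is injective on $\operatorname{int}W$, then $E$ is injective on $M\times(0,\tau)$. Let $D=M\cap F^{-1}(B(p,R))$. Since $E$ maps $D\times(0,\tau)$ into $B(p,R+\tau)$, the Jacobian bound in (3) gives
$$
\operatorname{Vol}_nB(p,R+\tau)\ge\operatorname{Vol}_{n-1}(D)\int_0^\tau(1-t/\tau)^{n-1}\,dt=\frac\tau n\operatorname{Vol}_{n-1}(D).
$$
This is (2). $\blacksquare$

## 4. Proof of Theorem A

Take $k=\sqrt{S_0}$. If $S_0=0$, take $k=1$ and read $\pi/S_0$ as $\infty$. Choose a positive $\tau<\min\{\pi/(2k),\pi/S_0\}$ so small that
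$$
A_0\le k\cot k\tau,\qquad k\tanh k\tau\le H_0.
$$
This choice depends only on $A_0,H_0,S_0$, and Theorem B applies.

Since $F$ is an open embedding on $\operatorname{int}W$, the map $E$ embeds $M\times(0,\tau)$ in $F(\operatorname{int}W)$. This set misses $F(M)$. Indeed, suppose $F(w)=F(x)$ with $w$ interior and $x\in M$. The image of a small neighborhood of $w$ would then contain the images of interior points near $x$, contradicting injectivity.

If $M$ is embedded, it follows that $F$ is a proper injective immersion, and so $E$ embeds $M\times[0,\tau)$. This proves item 1.

By Bishop's inequality, $\operatorname{Vol}_nB(p,1+\tau)$ is at most the volume $V$ of a ball of radius $1+\tau$ in hyperbolic $n$-space of curvature $-k^2$. So (2) gives item 2 with $C=1+nV/\tau$. Finally, $(n-1)H_0^2\le|A|^2\le A_0^2$ bounds $n$, so $C$ can be taken to depend only on $A_0,H_0,S_0$. $\blacksquare$

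## 5. The width is optimal

Let $0<h\le a$. Suppose that $|\sec_N|\le k^2$, $A\le aI$ and $H\ge h$. Theorem B gives a collar of width
$$
\tau=\frac1k\min\Big\{\arctan\frac ka,\ \operatorname{artanh}\frac hk\Big\},
$$
where the second entry is $+\infty$ if $h\ge k$. Two examples, both satisfying these hypotheses, show that no larger width holds in general.

- In the sphere of curvature $k^2$, take the ball of radius $\frac1k\arctan\frac ka$. Its boundary has $A=aI$, and all its normal geodesics meet at the center.
- If $h<k$, work in hyperbolic space of curvature $-k^2$ and take the points within distance $\frac1k\operatorname{artanh}\frac hk$ of a totally geodesic hyperplane. The boundary has $A=hI$, and the normal geodesics from its two components meet on the hyperplane.

## References

[C] E. Calabi, *An extension of E. Hopf's maximum principle with an application to Riemannian geometry*, Duke Math. J. **25** (1958), 45–56.

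[E] J.-H. Eschenburg, *Comparison theorems and hypersurfaces*, Manuscripta Math. **59** (1987), 295–323.

[H] R. Howard, *Blaschke's rolling theorem for manifolds with boundary*, Manuscripta Math. **99** (1999), 471–483.

[K] K. S. Knox, *A compactness theorem for Riemannian manifolds with boundary and applications*, arXiv:1211.6210.

[MPT] W. H. Meeks III, J. Pérez and G. Tinaglia, *Constant mean curvature surfaces*, arXiv:1605.02512.

[MR] W. H. Meeks III and H. Rosenberg, *Maximum principles at infinity*, J. Differential Geom. **79** (2008), 141–165.

[MT] W. H. Meeks III and G. Tinaglia, *Existence of regular neighborhoods for $H$-surfaces*, Illinois J. Math. **55** (2011), 835–844; arXiv:1002.4972.

[O] H. Omori, *Isometric immersions of Riemannian manifolds*, J. Math. Soc. Japan **19** (1967), 205–214.

[P] P. Petersen, *Riemannian Geometry*, 3rd ed., Graduate Texts in Mathematics 171, Springer, 2016.
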